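\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage{xcolor}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}

\title{Affine subspace statistics in $\F_2^n$ via the uncertainty principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The affine subspace statistics problem asks how likely a uniformly random $d$-flat in $\F_2^n$ can be to contain exactly $s$ points of a set $A$. Let $\lambda^*(d,s)$ be the limit of the largest such probability as $n\to\infty$. For $s=j2^k$ with $j$ odd, Chao, Xu, and Zakharov proved that $\lambda^*(d,s)=1-(1-2^{-(d-k)})2^{-k}+O(2^{-3k/2})$.

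We give a short, self-contained proof of their theorem, based on the uncertainty principle and one application of Jensen's inequality. The proof also reduces the error term to $O(2^{-2k})$, which is the best possible order.
\end{abstract}

\maketitle

\section{Introduction}

How large a proportion of the $d$-flats (affine subspaces of dimension $d$) in $\F_2^n$ can meet one set in exactly $s$ points? Xu \cite{Xu} raised this question as a coordinate-free form of the \emph{hypercube statistics} problem of Alon, Axenovich, and Goldwasser \cite{AAG}, in which only axis-aligned flats are counted. Both problems are relatives of the edge statistics problem for graphs \cite{AHKT}.

For integers $n\ge d\ge1$ and $1\le s\le2^d$, and a set $A\subseteq\F_2^n$, write
\[
  \lambda^*(n,d,s,A):=\P\bigl[|F\cap A|=s\bigr],
\]
where $F$ is a uniformly random $d$-flat in $\F_2^n$. The extremal quantities are
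\[
  \lambda^*(n,d,s):=\max_{A\subseteq\F_2^n}\lambda^*(n,d,s,A)
  \quad\text{and}\quad
  \lambda^*(d,s):=\lim_{n\to\infty}\lambda^*(n,d,s).
\]
A uniform $d$-flat inside a uniform $n$-flat of $\F_2^{n+1}$ is a uniform $d$-flat of $\F_2^{n+1}$. Conditioning on the $n$-flat gives $\lambda^*(n+1,d,s)\le\lambda^*(n,d,s)$. Hence the limit exists, and
\begin{equation}\label{eq:monotone}
  \lambda^*(d,s)\le\lambda^*(n,d,s)\qquad\text{for every }n\ge d.
\end{equation}

Throughout the paper, $s=j2^k\le2^d$ with $j$ a positive odd integer and $k\ge0$, and
\[
  \theta:=\bigl(1-2^{-(d-k)}\bigr)2^{-k}=\sum_{i=k+1}^d2^{-i}.
\]
A union of $j$ parallel flats of codimension $d-k$ yields the following lower bound. The construction is from \cite{AAG}, and it was carried over to flats in \cite{Xu}.

\begin{proposition}\label{prop:lower}
We have $\lambda^*(d,s)\ge\prod_{i=k+1}^d(1-2^{-i})\ge1-\theta$.
\end{proposition}

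In the other direction, Xu \cite{Xu} obtained $\lambda^*(d,s)\le1-\frac23\theta+O(2^{-2k})+o_d(1)$. Chao, Xu, and Zakharov \cite[Theorem 1.2]{CXZ} then found the correct coefficient of $\theta$: their main theorem states that $\lambda^*(d,s)=1-\theta+O(2^{-3k/2})$ for large $k$, with an absolute implicit constant. (They also determined $\lambda^*(d,1)$ by a separate argument, which we do not revisit.) We give a simpler proof of their main theorem, in the following stronger form.

\begin{theorem}\label{thm:main}
Let $d\ge1$ and $s=j2^k\le2^d$, where $j$ is a positive odd integer and $k\ge0$. Then
\[
  1-\theta\le\lambda^*(d,s)\le1-\theta+3\cdot2^{-k}\theta.
\]
In particular, with an absolute implicit constant,
\[
  \lambda^*(d,s)=1-\bigl(1-2^{-(d-k)}\bigr)2^{-k}+O(2^{-2k}).
\]
\end{theorem}

The order of the error term cannot be improved. Indeed, if $d\ge k+2$, then separating the first factor in Proposition~\ref{prop:lower} gives
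\[
  \lambda^*(d,s)\ge(1-2^{-k-1})(1-\theta+2^{-k-1})\ge1-\theta+2^{-2k-3}.
\]

Three ideas in our proof come from the earlier work on this problem. The first is that divisibility forces a large Fourier support \cite{Xu,CXZ}. The second is to fix the direction of the flat and expand the intersection size in characters, as Xu \cite{Xu} did for $s=2^{d-1}$. The third is to work in a dimension slightly above $d$ and apply \eqref{eq:monotone}, as in \cite{Xu,CXZ}. Intersecting a Fourier support with a random subspace is also a familiar device in property testing; see \cite{GOSSW}.

The difference from \cite{CXZ} lies in how flats with the wrong intersection size are found. The argument there selects a $(d+1)$-flat on which the Fourier support is small, and counts the subspaces containing exactly one nonzero point of that support. It then enumerates the associated $d$-flats of the ambient space and partitions them into classes, each of which is shown to contain two flats with the wrong intersection size. We replace all of these steps by the uncertainty principle. It applies however many points of the support a subspace contains, so we never need the support to be small.

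\subsection{Paper Organization}
Section~\ref{sec:prelim} verifies the lower bound and proves two short Fourier-analytic lemmas. Section~\ref{sec:main} proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

We generate a uniform $d$-flat in $\F_2^n$ as $x+U$, where $U$ is a uniform $d$-dimensional linear subspace and $x$ is an independent uniform point.

\subsection{The lower-bound construction}

For completeness we recall the argument of \cite{AAG,Xu}.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $A$ be the preimage of a $j$-element set under a linear surjection $\pi:\F_2^n\to\F_2^{d-k}$. If $\pi(U)=\F_2^{d-k}$, then $x+U$ meets each fiber of $\pi$ in $2^k$ points, and so meets $A$ in $s$ points.

Take independent uniform vectors $v_1,\dots,v_d\in\F_2^n$. With probability $1-o_n(1)$ they are linearly independent, and conditioned on this their span is a uniform $d$-dimensional subspace. The vectors $\pi(v_i)$ are the columns of a uniform $(d-k)\times d$ matrix, whose rows are linearly independent with probability $\prod_{i=0}^{d-k-1}(1-2^{i-d})=\prod_{i=k+1}^d(1-2^{-i})$. Letting $n\to\infty$ gives the first inequality. The second follows from $\prod_i(1-x_i)\ge1-\sum_ix_i$ for $x_i\in[0,1]$.
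\end{proof}

\subsection{Fourier support and the uncertainty principle}

For $g:\F_2^n\to\R$, put $\widehat g(\xi):=\E_x\,g(x)(-1)^{\xi\cdot x}$, so that $g(x)=\sum_\xi\widehat g(\xi)(-1)^{\xi\cdot x}$. Let $U$ be a linear subspace and let $U^\perp$ be its orthogonal complement under the dot product. The average of $(-1)^{\xi\cdot u}$ over $u\in U$ is $1$ for $\xi\in U^\perp$ and $0$ otherwise. Therefore
\begin{equation}\label{eq:average}
  g_U(x):=\E_{u\in U}\,g(x+u)=\sum_{\xi\in U^\perp}\widehat g(\xi)(-1)^{\xi\cdot x}.
\end{equation}

The first lemma is the classical uncertainty principle \cite{DS,MOP}, with its usual proof.

\begin{lemma}\label{lem:uncertainty}
If $h:\F_2^n\to\R$ has exactly $N\ge1$ nonzero Fourier coefficients, then $\P_x[h(x)\ne0]\ge1/N$.
\end{lemma}

\begin{proof}
We have $0<\max|h|\le\sum_\xi|\widehat h(\xi)|\le N\,\E_x|h(x)|\le N\,\P_x[h(x)\ne0]\max|h|$.
\end{proof}

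The second lemma is the support bound that \cite{Xu,CXZ} derive from the Bose--Burton theorem \cite{BB}. It is closely related to the granularity of sparse Fourier spectra \cite{GOSSW}. We prove it directly, using the standard maximal-subspace argument for the Bose--Burton bound.

\begin{lemma}\label{lem:support}
Let $A\subseteq\F_2^n$ and $g=\one_A-j2^{-r}$, where $j$ is odd and $r\ge0$ is an integer. If $\widehat g(0)=0$, then $|\supp\widehat g|\ge2^r-1$.
\end{lemma}

\begin{proof}
Let $L$ be a maximal linear subspace disjoint from $\supp\widehat g$, and put $W=L^\perp$. By \eqref{eq:average} we have $g_W(0)=0$, that is, $|A\cap W|=j2^{-r}|W|$. Since $j$ is odd, $|W|\ge2^r$. The subspace $L$ has $|W|-1$ cosets other than itself. Each such coset $\xi+L$ meets $\supp\widehat g$, since otherwise $L\cup(\xi+L)$ would contradict maximality.
\end{proof}

\section{The $s=j2^k$ case}\label{sec:main}

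By \eqref{eq:monotone}, it is enough to prove the upper bound in a single ambient dimension. We use $n=d+k$.

\begin{proposition}\label{prop:finite}
If $1\le k<d$, then $\lambda^*(d+k,d,s)\le1-\theta+3\cdot2^{-k}\theta$.
\end{proposition}

\begin{proof}
Let $n=d+k$ and $A\subseteq\F_2^n$, and put
\[
  \rho:=1-\lambda^*(n,d,s,A),\qquad g:=\one_A-s2^{-d},\qquad T:=\supp\widehat g.
\]
If $0\in T$, then $|A|\ne2^ks$, so the $2^k$ cosets of a $d$-dimensional subspace cannot all contain exactly $s$ points of $A$. In this case $\rho\ge2^{-k}\ge\theta$ and we are done. Assume from now on that $0\notin T$. Then Lemma~\ref{lem:support}, with $r=d-k$, gives $|T|\ge2^{d-k}-1$.

Let $U$ be a uniform $d$-dimensional subspace, so that $U^\perp$ is a uniform $k$-dimensional subspace, and let $N:=|T\cap U^\perp|$. By symmetry, any two distinct nonzero vectors $\xi,\eta$ satisfy
\[
  \P[\xi\in U^\perp]=p:=\frac{2^k-1}{2^n-1}
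  \quad\text{and}\quad
  \P[\eta\in U^\perp\mid\xi\in U^\perp]=\frac{2^k-2}{2^n-2}\le p.
\]
Writing $\mu:=\E N=p|T|$, we obtain $\E[N\mid\xi\in U^\perp]\le1+\mu$ for each $\xi\in T$.

The flat $x+U$ contains exactly $s$ points of $A$ if and only if $g_U(x)=0$. By \eqref{eq:average}, the function $g_U$ has exactly $N$ nonzero Fourier coefficients. We apply Lemma~\ref{lem:uncertainty} to $g_U$ whenever $N\ge1$, write $1/N$ as the sum of $N^{-2}$ over $\xi\in T\cap U^\perp$, and use Jensen's inequality for $t\mapsto t^{-2}$. This gives
\begin{equation}\label{eq:key}
  \rho\ge\E\Biggl[\sum_{\xi\in T\cap U^\perp}\frac1{N^2}\Biggr]
  =\sum_{\xi\in T}p\,\E\bigl[N^{-2}\mid\xi\in U^\perp\bigr]
  \ge\frac{\mu}{(1+\mu)^2}.
\end{equation}

It remains to bound $\mu$. The lower bound on $|T|$ gives
\[
  \mu\ge(2^{d-k}-1)(2^k-1)2^{-n}=(1-2^{-k})\theta=:\mu_0>0,
\]
while $N\le|U^\perp|$ gives $\mu\le2^k\le1/\mu_0$. The function $t/(1+t)^2$ increases on $(0,1]$ and is unchanged by $t\mapsto1/t$, so its minimum on $[\mu_0,1/\mu_0]$ is attained at $\mu_0$. Since $\mu_0\le\theta\le2^{-k}$, we conclude from \eqref{eq:key} that
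\[
  \rho\ge\frac{\mu_0}{(1+\mu_0)^2}\ge\mu_0-2\mu_0^2\ge\theta-3\cdot2^{-k}\theta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is Proposition~\ref{prop:lower}. If $k=0$ or $k=d$, then the claimed upper bound is at least $1$. Otherwise it follows from \eqref{eq:monotone} and Proposition~\ref{prop:finite}. The asymptotic formula follows because $\theta\le2^{-k}$.
\end{proof}

\end{document}
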